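# A short proof of the equivariant Toda conjecture for $\mathbb P^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the equivariant total descendant potential of $\mathbb P^1$ satisfies Milanov's Hirota quadratic equations, which are equivalent to the 2-Toda hierarchy. The inputs are virtual localization, the ELSV formula, and the KP equations for simple Hurwitz numbers. Milanov's vertex operator and the ordinary KP vertex operator turn out to give, up to a scalar factor, the expansions of one function at $\lambda=\infty$ and at $\lambda=0$. The Hirota equations then follow from the residue theorem.

## 1. Introduction

### 1.1. The theorem

Let a torus act on $\mathbb P^1$ with tangent weights $w_0=\nu$ at $0$ and $w_\infty=-\nu$ at $\infty$. For $i\in\{0,\infty\}$, let $\phi_i$ be the localized equivariant class that restricts to $1$ at $i$ and to $0$ at the other fixed point. Write $t_i(z)=\sum_{k\ge0}t_{k,i}z^k$. The total descendant potential is

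$$
\mathcal D=\exp\sum_{g,n,d}\frac{\epsilon^{2g-2}Q^d}{n!}\int_{[\overline{\mathcal M}_{g,n}(\mathbb P^1,d)]^{\rm vir}}\ \prod_{j=1}^n\Big(\sum_i t_i(\psi_j)\,\mathrm{ev}_j^*\phi_i\Big).
$$

With $w=w_i$, put

$$
f_i^-=\sum_{d\ge1}\frac{\lambda^d\,\phi_i}{(w-z)\cdots(w-dz)},\qquad
f_i^+=\sum_{d\ge0}\lambda^{-d}\prod_{j=0}^{d-1}(w+jz)\,\phi_i ,
$$

where $f_i^-$ is expanded in powers of $1/z$. Quantize linearly by

$$
(z^k\phi_i)^\wedge=\epsilon\,\partial/\partial t_{k,i},\qquad
\big((-z)^{-k-1}w_i\phi_i\big)^\wedge=-t_{k,i}/\epsilon ,
$$

and define the vertex operators $\Gamma^{\pm\chi_i}=\exp(\mp\hat f_i^-)\exp(\mp\hat f_i^+)$.

**Theorem** ([M, Theorem 1.1]). *For all integers $m,n$,*

$$
\begin{aligned}
\operatorname{Res}_{\lambda=\infty}\ &\Big(\lambda^{n-m}\,\Gamma^{\chi_0}\otimes\Gamma^{-\chi_0}-(Q/\lambda)^{n-m}\,\Gamma^{-\chi_\infty}\otimes\Gamma^{\chi_\infty}\Big)\\
&\Big(e^{(n+1)\hat\phi_0+n\hat\phi_\infty}\otimes e^{m\hat\phi_0+(m+1)\hat\phi_\infty}\Big)(\mathcal D\otimes\mathcal D)\,\frac{d\lambda}{\lambda}=0 .
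\end{aligned}\tag{1}
$$

Here $\mathcal D\otimes\mathcal D=\mathcal D(t)\mathcal D(t')$. The coefficient of each monomial in $t,t',Q,\epsilon$ is a Laurent series in $1/\lambda$, and the residue is the coefficient of $d\lambda/\lambda$. Milanov uses dilaton-shifted variables. The shift does not affect (1), because the multiplication operators enter only through $t-t'$.

### 1.2. Earlier proofs

The theorem is equivalent to Getzler's equivariant Toda conjecture [Ge]; see the end of Section 5. I know of two earlier proofs.

Okounkov and Pandharipande [OP] gave the first. They start from localization, the ELSV formula, and the infinite wedge formula for Hurwitz numbers. This expresses Hodge integrals at positive integer arguments through certain operators $\mathcal A$. They extend that expression to complex arguments, which requires convergence and rationality arguments and a hypergeometric computation of the commutators of the $\mathcal A$'s. Finally, they conjugate these operators to the standard Toda flows by a dressing operator. Takasaki [T] later gave a Lax-theoretic treatment of the dressing operator, taking the operator formula as given.

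Milanov [M] gave the second. He uses Givental's higher genus formula, the equivariant mirror model, the descendant–ancestor correspondence, and the Witten–Kontsevich theorem. He must also compute the phase factors that arise when vertex operators are conjugated by quantized symplectic transformations.

These two proofs were extended to orbifold lines in [J] and [MT], respectively.

### 1.3. What is new

The contribution of this paper is a simpler proof of the full theorem. It uses only the starting points of [OP], which are stated in Section 2. All the later steps are replaced by one identity for a single fixed point, Proposition 3. That identity is proved by Lagrange inversion, polynomial interpolation and the residue theorem. There are no $\mathcal A$-operators or dressing operators, and none of the results listed above for Milanov's proof is needed.

Several ideas have precedents.

- The substitution $X=\lambda e^{-\lambda}$ in the ELSV formula appears in [GJV]. Kazarian [K] used a form of it to transfer the KP hierarchy from Hurwitz numbers to Hodge integrals.
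- KP integrability is known not to depend on the expansion point or the local coordinate [ABDKS, Theorem 1.5].
- Moving a Hirota residue to critical points is the strategy of Givental [Gi] and of [M].
- The picture of one fermion field expanded at several punctures appears in [ADKMV].

These ideas motivate the argument, but we do not invoke the corresponding theorems.

## 2. The standard inputs

The invariants are Laurent polynomials in $\nu$, so we may fix $\nu\in\mathbb C^*$. Use the variables

$$
u=\epsilon/\nu,\qquad \kappa=-Q/\nu^2,\qquad s(z)=t_0(\nu z)/\epsilon,\qquad \bar s(z)=t_\infty(-\nu z)/\epsilon .
$$

We keep $u,\kappa$ formal and let $s,\bar s$ range over $\mathbb C[z]$. Throughout, $b,b'$ are positive integers and $c_b=b^b/b!$.

Let $\Lambda(w)=\prod_{j=1}^g(w-x_j)$, where the $x_j$ are the Chern roots of the Hodge bundle. For $S\in\mathbb C[[z]]$ put

$$
Z(S)=\exp\sum_{2g-2+n>0}\frac{u^{2g-2+n}}{n!}\int_{\overline{\mathcal M}_{g,n}}\Lambda(1)\prod_{j=1}^nS(\psi_j).
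$$

The coefficient of each power of $u$ is a polynomial in finitely many coefficients of $S$.

With formal variables $p=(p_1,p_2,\dots)$, define

$$
C(s,p)=e^{U}Z(S)\in\mathbb C((u))[[p]],\tag{2}
$$

where

$$
S=s(z)+\sum_b\frac{c_bp_b}{1-bz},\qquad
U=\sum_b c_bp_b\Big(\frac1{ub^2}+\frac{s(-1/b)}b\Big)+\frac12\sum_{b,b'}\frac{c_bc_{b'}\,p_bp_{b'}}{b+b'} .
$$

Let $\bar C$ be $C$ with $u$ replaced by $-u$.

### 2.1. Localization

Define a $\mathbb C((u))$-bilinear pairing of series in $p$, with values in $\mathbb C((u))[[\kappa]]$. Distinct monomials are orthogonal, and

$$
\Big\langle\prod_b p_b^{m_b},\prod_b p_b^{m_b}\Big\rangle=\prod_b m_b!\,(b\kappa^b)^{m_b}.
$$

The virtual localization formula [GP] for $\mathbb P^1$ reads

$$
\mathcal D(s,\bar s)=\big\langle C(s,\cdot),\ \bar C(\bar s,\cdot)\big\rangle .\tag{3}
$$

Here is the translation from the usual graph sum; compare [OP, Section 1]. The sum runs over possibly disconnected bipartite graphs, weighted by $1/|\mathrm{Aut}|$. An edge of degree $b$ contributes

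$$
\frac{Q^b}{b}\cdot\frac{(-1)^b\,b^{2b}}{(b!)^2\,\nu^{2b}}=b\kappa^b\,(c_b/b)^2 .
$$

Consider a genus $g$ vertex over $0$ with $n$ markings and edges of degrees $b_1,\dots,b_l$. Including its share of the power of $\epsilon$, it contributes

$$
\epsilon^{2g-2+l}\int_{\overline{\mathcal M}_{g,l+n}}\frac{\Lambda(\nu)}{\nu}\prod_{j\le l}\frac{\nu}{\nu/b_j-\psi_j}\prod_{j>l}t_0(\psi_j).
$$

By homogeneity, this equals

$$
u^{2g-2+l+n}\int_{\overline{\mathcal M}_{g,l+n}}\Lambda(1)\prod_{j\le l}\frac{b_j}{1-b_j\psi_j}\prod_{j>l}s(\psi_j).
$$

The unstable genus $0$ vertices have $(l,n)=(1,0),(1,1),(2,0)$. They contribute $1/(ub)$, $s(-1/b)$ and $bb'/(b+b')$, respectively.

Move a factor $c_b/b$ from each edge to each of its two ends, and record a half-edge of degree $b$ by $p_b$. The generating function of vertices over $0$ is then $\log C$, with $U$ accounting for the unstable ones. Over $\infty$ it is $\log\bar C$. The pairing joins half-edges in all possible ways with the remaining weight $b\kappa^b$. This is (3).

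### 2.2. Hurwitz numbers

Let $h_{g,\mu}$ be the automorphism-weighted number of connected genus $g$ covers of $\mathbb P^1$ with profile $\mu$ over $\infty$ and simple branching over $r=2g-2+\ell(\mu)+|\mu|$ other fixed points. The ELSV formula [ELSV], including the classical cases $g=0$, $\ell(\mu)\le2$, says that

$$
\log C(0,p)=\sum_{g,\mu}\frac{h_{g,\mu}}{r!}\,u^{r-|\mu|}\prod_j p_{\mu_j}.
$$

The series $\exp\sum h_{g,\mu}\frac{u^r}{r!}\prod_j p_{\mu_j}$ is a KP tau function in the times $p_b/b$ ([O]; see also [K, Theorem 2.2]). The rescaling $p_b\mapsto u^{-b}p_b$ preserves KP, so $C(0,p)$ is a tau function too.

To state this explicitly, write $[X^j]$ for the coefficient of $X^j$, and put

$$
V^\pm(X)=\exp\Big(\mp\sum_b\frac{p_b}{b}X^{-b}\Big)\exp\Big(\pm\sum_bX^b\frac{\partial}{\partial p_b}\Big),\qquad
K_k=[X^{-k}]\ V^+(X)\otimes V^-(X).
$$

The KP bilinear identity is

$$
K_{-1}\big(C(0,p)\,C(0,p')\big)=0.\tag{4}
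$$

Equations (3) and (4) are the only facts from the literature that we use.

## 3. One function, two expansions

Put $e_d(z)=\prod_{j=0}^{d-1}(1+jz)$. Then $e_0=e_1=1$, and $e_1,e_2,\dots$ is a basis of $\mathbb C[z]$. Define

$$
a(\lambda)=\sum_{d\ge0}e_d(z)\lambda^{-d},\qquad
Y_s(\lambda)=\sum_{d\ge1}\lambda^d\,[z^{-1}]\frac{s(z)}{e_{d+1}(z)},
$$

where the fraction is expanded at $z=\infty$. For $k\ge1$, the ratio $e_k/e_{d+1}$ is a polynomial if $d<k$, equals $1/(1+kz)$ if $d=k$, and is $O(z^{-2})$ if $d>k$. Hence

$$
Y_{e_k}=\lambda^k/k\qquad(k\ge1).\tag{5}
$$

In particular, $Y_s$ is a polynomial in $\lambda$, and $Y_1=\lambda$.

After the substitution $\lambda\mapsto\nu\lambda$, the operator $-\hat f_0^-$ is multiplication by $Y_s$, and $\exp\hat f_0^+$ is the translation $s\mapsto s+a$. So $\Gamma^{\pm\chi_0}$ becomes

$$
(\Gamma^\pm F)(s)=e^{\pm Y_s(\lambda)}\,F\big(s\mp a(\lambda)\big).\tag{6}
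$$

After $\lambda\mapsto-\nu\lambda$, the operator $\Gamma^{\pm\chi_\infty}$ becomes the same operator acting on $\bar s$. The operators $e^{\hat\phi_0}$ and $e^{\hat\phi_\infty}$ add $1$ to $s$ and to $\bar s$, respectively.

The function $C$ depends on $s$ through its coefficients and its values $s(-1/b)$. To apply (6) to $C$, we compute these quantities for $a$. Set

$$
X=\lambda e^{-\lambda},\qquad \theta=X\frac{d}{dX}=\frac{\lambda}{1-\lambda}\frac d{d\lambda}.
$$

The recursion $e_{d+1}=(1+dz)e_d$ gives $\lambda(a-1)=a-z\lambda\,\partial_\lambda a$, that is,

$$
(1-z\theta)\,a=\frac{\lambda}{\lambda-1}.\tag{7}
$$

Therefore $a=\sum_j a_jz^j$ with $a_j=\theta^j\frac{\lambda}{\lambda-1}$. Each $a_j$ is a rational function whose only pole on the Riemann sphere is $\lambda=1$.

At $z=-1/b$ the series defining $a$ terminates. Indeed, $c_b\,e_d(-1/b)=b^{b-d}/(b-d)!$ for $d\le b$, and it is $0$ for $d>b$. Put

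$$
R_b(\lambda)=-\frac{c_b}{b}\,a\big|_{z=-1/b}=-\frac1b\sum_{d=0}^b\frac{b^{b-d}}{(b-d)!}\,\lambda^{-d}.
$$

This is a polynomial of degree $b$ in $1/\lambda$, with leading coefficient $-1/b$. Now (2) and (6) give

$$
\Gamma^\pm C=e^{U\pm P}\,Z(S\mp a),\qquad P=Y_s+\sum_bp_bR_b .\tag{8}
$$

Thus the coefficient of each monomial in $u,p$ in $\Gamma^\pm C$ is $e^{\pm Y_s}$ times a rational function of $\lambda$ with poles only at $0$ and $1$. It was defined near $\lambda=\infty$, but we can also expand it at $\lambda=0$, where $X$ is a local coordinate.

**Lemma 1.** *As expansions at $\lambda=0$,*

$$
e^{-\lambda}\,\Gamma^+C(s,p)\;\Gamma^-C(s',p')\,\frac{d\lambda}\lambda
=V^+(X)C(s,p)\;V^-(X)C(s',p')\,\frac{dX}X .
$$

*Proof.* Lagrange inversion gives

$$
[X^b]\,\frac{\lambda^k}k=\frac1b[\lambda^{b-k}]\,e^{b\lambda}=\frac{c_b}{b}\,e_k(-1/b).
$$

By (5) and linearity,

$$
Y_s=\sum_b\frac{c_b}b\,s(-1/b)\,X^b.\tag{9}
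$$

Taking $s=1$ and applying $\theta$ gives $\frac\lambda{1-\lambda}=\sum_b c_bX^b$. Hence, coefficientwise in $z$,

$$
a=-\sum_b\frac{c_bX^b}{1-bz}.\tag{10}
$$

Setting $z=-1/b$ in (7) gives $(b+\theta)R_b=c_b\frac{\lambda}{1-\lambda}$. This determines every coefficient of the $X$-expansion of $R_b$ except that of $X^{-b}$, which is the leading coefficient $-1/b$. So

$$
R_b=-\frac{X^{-b}}b+\sum_{b'}\frac{c_bc_{b'}}{b+b'}X^{b'}.\tag{11}
$$

The operator $V^\pm$ substitutes $p_b\mapsto p_b\pm X^b$ in (2) and then multiplies by $\exp(\mp\sum_b p_bX^{-b}/b)$. By (9), (10) and (11), the result in $\mathbb C((u))((X))[[p]]$ is

$$
V^\pm C=e^{\pm A/u+B/2}\;e^{U\pm P}Z(S\mp a),
$$

where

$$
A=\sum_b\frac{c_b}{b^2}X^b,\qquad B=\sum_{b,b'}\frac{c_bc_{b'}}{b+b'}X^{b+b'} .
$$

Compare this with (8). In the product of the two factors, $A$ cancels and $e^B$ remains. Since $\theta B=\big(\frac\lambda{1-\lambda}\big)^2$ and $B(0)=0$, we have $e^B=e^{-\lambda}/(1-\lambda)$. Therefore $e^B\,dX/X=e^{-\lambda}\,d\lambda/\lambda$. ∎

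## 4. Moving the contour

For $k\in\mathbb Z$, consider the form

$$
\omega_k=X^ke^{-\lambda}\,\Gamma^+C(s,p)\,\Gamma^-C(s',p')\,\frac{d\lambda}\lambda .
$$

By (8), with primes denoting evaluation at $(s',p')$,

$$
\omega_k=e^{U+U'}\,X^{k+1}e^{P-P'}\,Z(S-a)\,Z(S'+a)\,\frac{d\lambda}{\lambda^2}.\tag{12}
$$

Its coefficients in $u,p,p'$ are meromorphic on $\mathbb C$, with poles only at $0$ and $1$. All residues and integrals below are taken coefficientwise. Lemma 1 gives

$$
\operatorname{Res}_{\lambda=0}\omega_k=K_k(C\otimes C).\tag{13}
$$

**Lemma 2.** *For all $k,s,s'$ we have $\operatorname{Res}_{\lambda=1}\omega_k=0$.*

*Proof.* For holomorphic germs $F,G$ at $\lambda=1$, define

$$
T(F)=\operatorname{Res}_{\lambda=1}a\,dF\in\mathbb C[[z]],
$$

$$
\rho(F,G)=\operatorname{Res}_{\lambda=1}\ e^{F-G}\,Z\big(T(F)-a\big)\,Z\big(T(G)+a\big)\,\frac{d\lambda}{\lambda^2}\in\mathbb C[[u]].
$$

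*Step 1: the residue is a value of $\rho$.* We compute $T$ on three kinds of germs.

- $T(Y_s)=s$. The only finite pole of $a\,\lambda^{d-1}d\lambda$, for $d\geq 1$, is $\lambda=1$. Its residue there is therefore the coefficient of $\lambda^{-d}$ in $a$ at infinity, namely $e_d$. Now use (5).
- $T(R_b)=c_b/(1-bz)$. The form $a\,dR_b$ is regular at infinity, so $T(R_b)=-\operatorname{Res}_{\lambda=0}a\,dR_b$. Now use (10) and (11).
- $T(\log X)=0$. Indeed, $a_0\,d\log X=-d\lambda$ and $a_{j+1}\,d\log X=da_j$ are exact.

The first two formulas give $T(P)=S$. Together with the third, (12) yields

$$
\operatorname{Res}_{\lambda=1}\omega_k=e^{U+U'}\,\rho\big(P+(k+1)\log X,\ P'\big).\tag{14}
$$

When only finitely many of the $p_b,p'_b$ are nonzero, each $u$-coefficient of $\rho$ here is an entire function of them. In (14) it stands for its Taylor series. It remains to show that $\rho$ vanishes identically.

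*Step 2: $\rho$ vanishes on polynomials in $1/\lambda$.* Take $s=s'=0$ and $k=-1$. By (12), the coefficients of $\omega_{-1}$ are rational forms that are regular at infinity. Their residues at $0$ vanish by (13) and the KP identity (4). So their residues at $1$ vanish too. By (14),

$$
\rho\Big(\sum_b p_bR_b,\ \sum_b p'_bR_b\Big)=0
$$

for all finite linear combinations. Adding a constant to $F$ or $G$ only multiplies $\rho(F,G)$ by a scalar. Since $1,R_1,R_2,\dots$ is a basis of $\mathbb C[1/\lambda]$, we get $\rho(F,G)=0$ for all $F,G\in\mathbb C[1/\lambda]$.

*Step 3: interpolation.* Fix $r$. The coefficient of $u^r$ in $Z(T(F)-a)\,Z(T(G)+a)$ is a fixed polynomial in finitely many of the functions $a_j$ and the numbers $\operatorname{Res}_{\lambda=1}a_j\,dF$, $\operatorname{Res}_{\lambda=1}a_j\,dG$. Each $a_j$ has a pole of finite order at $1$. Hence there is an $N$, depending only on $r$, such that $[u^r]\rho(F,G)$ depends only on $F$ and $G$ modulo $(\lambda-1)^N$.

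Since $1/\lambda-1$ is a local coordinate at $1$, every germ agrees to this order with a polynomial in $1/\lambda$. By Step 2, $\rho=0$. ∎

Define an operator acting on the variables $s,s'$ by

$$
\Omega_k=\frac1{2\pi i}\oint_{|\lambda|=2}X^ke^{-\lambda}\ \Gamma^+\otimes\Gamma^-\ \frac{d\lambda}\lambda .
$$

The following identity exchanges it for $K_k$, which acts on $p,p'$.

**Proposition 3.** *For every $k\in\mathbb Z$,*

$$
\Omega_k(C\otimes C)=K_k(C\otimes C).
$$

*Proof.* The left side is $\operatorname{Res}_{\lambda=0}\omega_k+\operatorname{Res}_{\lambda=1}\omega_k$. Apply (13) and Lemma 2. ∎

Let $\bar\Omega_k$ and $\bar K_k$ be $\Omega_k$ and $K_k$ with the tensor factors exchanged, with $\bar\Omega_k$ acting on $\bar s,\bar s'$. Replacing $u$ by $-u$ and exchanging the factors in Proposition 3 gives

$$
\bar\Omega_k(\bar C\otimes\bar C)=\bar K_k(\bar C\otimes\bar C).\tag{15}
$$

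## 5. Proof of the theorem

**Rewriting (1).** Put $k=n-m$. Substitute $\lambda\mapsto\nu\lambda$ in the first term of (1) and $\lambda\mapsto-\nu\lambda$ in the second. This changes neither residue. The vertex operators take the form (6), and the scalar prefactors become $\nu^k\lambda^k$ and $\nu^k\kappa^k\lambda^{-k}$.

By (3) and (8), each coefficient of $\kappa^du^r$ in $\Gamma^\pm\mathcal D$ is $e^{\pm Y_s}$ times a polynomial in the coefficients of $s,\bar s$. The coefficients of this polynomial are rational in $\lambda$, with poles only at $0$ and $1$. The same holds for the operators acting on $\bar s$.

The formal residues in (1) are therefore the Taylor series of the corresponding integrals over $|\lambda|=2$. For $s,\bar s,s',\bar s'$ of any bounded degree, these integrals are entire functions, so we may translate their arguments. Take

$$
s+n+1,\qquad \bar s+n,\qquad s'+m,\qquad \bar s'+m+1
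$$

as the new variables. This absorbs the translation operators in (1). Since $Y_1=\lambda$, it produces a factor $e^{-(k+1)\lambda}$ in the first term and $e^{(k-1)\lambda}$ in the second. Now

$$
\lambda^ke^{-(k+1)\lambda}=X^ke^{-\lambda},\qquad \lambda^{-k}e^{(k-1)\lambda}=X^{-k}e^{-\lambda}.
$$

After division by $\nu^k$, equation (1) becomes

$$
\Omega_k(\mathcal D\otimes\mathcal D)=\kappa^k\,\bar\Omega_{-k}(\mathcal D\otimes\mathcal D).\tag{16}
$$

**Gluing.** For the pairing in (3), the adjoint of $p_b$ is $b\kappa^b\,\partial/\partial p_b$, and the adjoint of $\partial/\partial p_b$ is $\kappa^{-b}p_b/b$. So the adjoint of $V^\pm(X)$ is $V^\mp(\kappa/X)$. For the product pairing on the tensor square, the adjoint of $K_k$ is therefore $\kappa^k\bar K_{-k}$. No convergence question arises, because $K_k$ is homogeneous of degree $k$ for the grading $\deg p_b=\deg p_b'=b$.

The operators $\Omega_k$ and $\bar\Omega_{-k}$ do not act on $p,p'$, so they commute with the pairing. By (3), Proposition 3 and (15),

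$$
\begin{aligned}
\Omega_k(\mathcal D\otimes\mathcal D)
&=\big\langle\Omega_k(C\otimes C),\ \bar C\otimes\bar C\big\rangle\\
&=\big\langle K_k(C\otimes C),\ \bar C\otimes\bar C\big\rangle\\
&=\kappa^k\big\langle C\otimes C,\ \bar K_{-k}(\bar C\otimes\bar C)\big\rangle\\
&=\kappa^k\big\langle C\otimes C,\ \bar\Omega_{-k}(\bar C\otimes\bar C)\big\rangle\\
&=\kappa^k\,\bar\Omega_{-k}(\mathcal D\otimes\mathcal D).
\end{aligned}
$$

This is (16), and the theorem is proved. ∎

**Corollary** (equivariant Toda conjecture). *Define Getzler's times $y_k$ by*

$$
t_0(z)=\sum_{k\ge0}(k+1)\,y_k\ \nu(\nu+z)\cdots(\nu+kz),
$$

*and define $\bar y_k$ in the same way from $t_\infty$ and $-\nu$. Then $\tau_n=Q^{n^2/2}e^{n(\hat\phi_0+\hat\phi_\infty)}\mathcal D$ is a sequence of tau functions of the 2-Toda hierarchy.*

*Proof.* By (5) and (6), $\Gamma^{\pm\chi_0}=\Gamma_y^\pm\,e^{\mp\hat\phi_0}$, where

$$
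\Gamma_y^\pm=\exp\Big(\pm\sum_{k\ge0}\frac{y_k}{\epsilon}\lambda^{k+1}\Big)\exp\Big(\mp\epsilon\sum_{k\ge0}\frac{\lambda^{-k-1}}{k+1}\frac\partial{\partial y_k}\Big).
$$

Likewise, $\Gamma^{\pm\chi_\infty}=\Gamma_{\bar y}^\pm\,e^{\mp\hat\phi_\infty}$. Multiplying (1) by $Q^{(n^2+(m+1)^2)/2}$ gives

$$
\operatorname{Res}_{\lambda=\infty}\Big(\lambda^{n-m}\,\Gamma_y^+\tau_n\otimes\Gamma_y^-\tau_{m+1}-\lambda^{m-n}\,\Gamma_{\bar y}^-\tau_{n+1}\otimes\Gamma_{\bar y}^+\tau_m\Big)\frac{d\lambda}\lambda=0 .
$$

This is the bilinear identity of the 2-Toda hierarchy [UT] in the times $y_k/\epsilon$ and $-\bar y_k/\epsilon$. ∎
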